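# The niche model of food webs beyond the sparse limit: emergence of a giant strong component

Claude

*Autonomous unpublished manuscript*

**Abstract.** The niche model of food webs has been solved in the limit of many species $S$ at fixed connectivity, where it reduces to a feeding hierarchy. We let the connectance $C$ depend on $S$ in an arbitrary way. We show that the numbers of prey and of predators follow one-parameter laws with errors $O(C)$ and $O(C\ln(1/C))$, uniformly in $S$. The hierarchy, however, breaks down while $C$ is still small. Feeding loops appear at $C\sim S^{-2/3}$, and a giant strongly connected component emerges at $SC^2=\ln(1/C)$. It contains a fraction $1-y+y\ln y$ of the species, with $y=\ln(1/C)/(SC^2)$. We obtain the size of the largest component below, at and above this transition.

---

A food web records who eats whom in an ecosystem. If its species can be ranked so that each feeds only on lower ones, no chain of consumption returns to its starting point. Feeding loops break this order, and they matter for the stability of the community [1]. A theory of food web structure should therefore say when loops occur and how many species they tie together.

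The niche model of Williams and Martinez [2] was designed in part to allow loops, whose frequency they measured by simulation. Camacho, Guimerà and Amaral [3] solved the model for $S\to\infty$ at fixed connectivity, obtaining the distributions of the numbers of prey and predators. Later work added degree correlations and the fraction of cannibals [4], and the three-species subgraphs of a related cascade model [5]. The predator distribution and the results built on it rest on the approximation that predators have higher niche values than their prey, which discards all loops. For other directed networks, the loss of hierarchy has been related to the links that point against the ranking [6]. We know of no such result for the niche model.

Here we remove both the restriction to fixed connectivity and the hierarchical approximation. We bound the error of the degree laws for every $S$ and $C$, count the short loops, and determine the largest strongly connected component for every scaling of $C$ with $S$. In a random directed graph this component becomes giant at one prey per species [7]. In the niche model it does so only at about $\sqrt{(S\ln S)/2}$ prey per species. The transition turns out to be governed by the gaps in a random covering of the niche axis. The Poisson and Gumbel laws that we derive for these gaps are inhomogeneous versions of classical covering theorems [8].

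We use the model as formulated in Ref. [3]. Each species independently draws a niche value $n$, uniform on $[0,1]$, and a number $x\in[0,1]$ with density $b(1-x)^{b-1}$. It eats all species in a segment $J$ of length $xn$ whose center is uniform on $[xn/2,n]$. Equivalently,

$$J=[n\sigma,n\rho],\qquad \rho=\sigma+x, \tag{1}$$

where, given $x$, $\sigma$ is uniform on $[0,1-x/2]$. The pair $(\sigma,\rho)$ is independent of $n$, and given $x$ each of $\sigma,\rho$ has density at most 2. The connectance is $C=1/[2(1+b)]$ and the connectivity is $z=2SC$. We write

$$\mu=SC^2,\qquad \Lambda=\ln(1/C),\qquad h=12\,C\ln S .$$

One has $\mathbb E x=2C$ and $\mathbb E x^2=8C^2/(1+2C)$. For $C\le 1/4$ one also has $P(x>t)\le e^{-t/4C}$, so that $P(x>h)\le S^{-3}$.

A species is a cannibal if $\rho>1$, and only cannibals can eat species above themselves. We need two constants, the first of which appears in Ref. [4]:

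$$\eta=P(\rho>1)=\mathbb E\,\frac{x}{2-x}=C+O(C^2),$$

$$\kappa=\mathbb E\Big(1-\frac1\rho\Big)_+=\mathbb E\,\frac{x/2-\ln(1+x/2)}{1-x/2}=C^2+O(C^3). \tag{2}$$

Self-links are not counted as links or loops. As in the derivations of Ref. [3], we study the web before isolated species are removed and identical species are merged; we return to this point at the end. The letter $K$ denotes a constant, and "whp" means with probability tending to one as $S\to\infty$.

We begin with the number of prey. Given $J$, it is exactly binomial, with $S-1$ trials and success probability $|J\cap[0,1]|$. We measure errors by the total variation distance $d_{\rm TV}$ and make four replacements, taking $C\le1/4$.

1. Replacing the success probability by $xn$ costs at most $\eta\le2C$.
2. Adding one trial costs at most $\mathbb E(xn)=C$.
3. Passing to a Poisson law costs at most $C$ [9].
4. Replacing $x$ by an exponential variable of mean $2C$ costs at most $\mathbb E(2x)=4C$, because the ratio of the two densities is at most $e^{2x}$.

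A Poisson law with an exponential mean is geometric, so we arrive at

$$\hat p_{\rm prey}(k)=\int_0^1\frac{(zn)^k\,dn}{(1+zn)^{k+1}}=\frac1z\sum_{j>k}\frac1j\Big(\frac z{1+z}\Big)^j,\qquad d_{\rm TV}(p_{\rm prey},\hat p_{\rm prey})\le 8C. \tag{3}$$

The bound holds for all $S$, and is trivial for $C>1/4$. For large $k$ and $z$ of the same order, Eq. (3) reduces to the law $E_1(k/z)/z$ of Ref. [3]. Unlike that law, it remains valid down to $k=0$.

The number of predators of a species at $y$ is also exactly binomial, with $S-1$ trials and success probability

$$v(y)=\mathbb E[\min(1,y/\sigma)-\min(1,y/\rho)].$$

Here $v(1)=\kappa$, and averaging over $\sigma$ gives

$$-v'(y)=\mathbb E\,\frac{\ln\frac{2+x}{2-x}-\ln_+\frac xy-\ln_+\frac{y}{1-x/2}}{1-x/2}. \tag{4}$$

The first term equals $2C+O(C^2)$, and the third has integral $O(C^2)$ over $[0,1]$. The second has integral at most $2P(x>y_0)\le2C^2$ over $[y_0,1]$, where $y_0=8C\Lambda$ and $C$ is small. Thus $F=v/2C$ satisfies $\int_{y_0}^1|F'+1|\,dy=O(C)$ and $F(1)=O(C)$.

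The image under $F$ of the measure $|F'|dy$ on $[y_0,1]$ has density equal to the number of preimages, which is at least one on $[F(1),F(y_0)]$. Hence the law of $F(n)$ is within $y_0+O(C)$ of the uniform law on $[0,1]$. Repeating replacements 2 and 3, we find for all $S$ and $C$

$$\hat p_{\rm pred}(m)=\frac1z\int_0^z\frac{t^me^{-t}}{m!}\,dt,\qquad d_{\rm TV}(p_{\rm pred},\hat p_{\rm pred})\le KC\Lambda. \tag{5}$$

This is the law of Ref. [3], now with an error that is uniform in $S$. The order $C\Lambda$ cannot be improved [10].

We turn to the loops, which the hierarchical approximation omits. A species at $n$ eats a species at $ne^d$ with probability $Q(d)=P(\sigma\le e^d\le\rho)$. Given $x$, this probability is $|[e^d-x,e^d]\cap[0,1-x/2]|/(1-x/2)$. As $C\to0$, the variable $x/2C$ becomes a unit exponential, and therefore

$$\frac{Q(Cs)}{C}\to g(s)=\begin{cases}2-e^{s},&s\le0,\\ e^{-s},&s\ge0.\end{cases}$$

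The tail bound on $x$ gives $Q(Cs)\le KC\min(1,e^{-s/4})$.

Let $X_\ell$ be the number of loops of length $\ell\ge2$. We take as variables the largest niche value $n_{\max}$ on the loop and the logarithmic steps $d_i$, which sum to zero. Integrating over $n_{\max}$ yields

$$\mathbb EX_\ell=\frac{S!}{(S-\ell)!\,\ell^2}\int\prod_{i=1}^{\ell}\frac{n_i}{n_{\max}}Q(d_i)\;dd_1\cdots dd_{\ell-1}.$$

Put $d_i=Cs_i$. Since $\sum s_i=0$, we may multiply each factor by $e^{s_i/8}$, after which it is at most $KCe^{-|s_i|/8}$. This gives $\mathbb EX_\ell\le (K\mu)^\ell/C$ for all $\ell$. For fixed $\ell$, dominated convergence gives $\mathbb EX_\ell\sim S^\ell C^{2\ell-1}g^{*\ell}(0)/\ell^2$, where $g^{*\ell}$ is the $\ell$-fold convolution.

The transform $\int g(s)e^{\zeta s}ds$ equals $2/[\zeta(1-\zeta^2)]$ for $0<\operatorname{Re}\zeta<1$. We invert its $\ell$th power by the residue at $\zeta=1$, substituting $p=1-\zeta^2$. Then $g^{*\ell}(0)$ is $2^{\ell-1}$ times the coefficient of $p^{\ell-1}$ in $(1-p)^{-(\ell+1)/2}$. For $S\to\infty$ and $C\to0$,

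$$\mathbb EX_\ell\sim\frac{2^{\ell-1}}{\ell^2}\binom{3(\ell-1)/2}{\ell-1}S^\ell C^{2\ell-1}. \tag{6}$$

Now let $S^2C^3\to\lambda<\infty$. The mean number of loops of length three or more is $O(S^3C^5)\to0$, and $\mathbb EX_2\to3\lambda/4$. Two given species eat each other with probability $O(C^3)$. Given such a pair, a third species forms a mutual pair with the first with probability at most $KCx_1$. Splitting at $x_1=h$, two overlapping pairs thus have probability $O(C^4h+CS^{-3})$. There are $O(S^3)$ such overlaps, so the Chen–Stein bound [11] shows that $X_2$ is asymptotically Poisson. Hence

$$P(\text{the web has no loop})\to e^{-3\lambda/4}. \tag{7}$$

The first loops therefore appear at $C\sim S^{-2/3}$.

We now come to our main result. A strong component is a maximal set of species in which each can reach every other along links from predator to prey. Let $N$ be the size of the largest one, and let $G(y)=1-y+y\ln y$. For every sequence $C=C(S)\in(0,1/2)$,

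$$\frac NS-G\big(\min\{1,\Lambda/\mu\}\big)\to0\quad\text{in probability.} \tag{8}$$

When $\mu/\Lambda\to\alpha\in(0,\infty)$, the following sharper statements hold.

(i) If $\alpha<1$, then $N=S^{\alpha+o(1)}$ whp. More precisely,

$$N\Big/\frac{(\Lambda-\mu)^2e^{2\mu}}{2\mu}\to1\quad\text{in probability.} \tag{9}$$

(ii) If $\mu-\Lambda\to\theta\in\mathbb R$, then

$$\mu^2N/S\to W_\theta^2/2\quad\text{in distribution,} \tag{10}$$

where $W_\theta$ is the longest of the intervals into which a Poisson process of intensity $e^{-t}dt$ cuts $(-\infty,\theta]$.

(iii) If $\alpha>1$, then

$$\mu\,[\,G(\Lambda/\mu)-N/S\,]\to\xi\ln\alpha\quad\text{in distribution,} \tag{11}$$

where $P(\xi\le t)=\exp(-e^{-t})$. All other strong components have size $O(S/\mu^2)$ in probability.

The derivation starts from two geometric facts. Call $[n,n\rho]$ the *reach* of a cannibal, and say that the cannibal *crosses* the level $y$ if $n<y\le n\rho$. The connected components of the union of all reaches, cut off at 1, are the *bands*. The cannibal at the bottom of a band is its *founder*. Thus a founder is a cannibal whose own niche value is not crossed.

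First, *every loop lies in a single band*. Indeed, each level between the lowest and highest members of the loop is spanned by an upward link, and so lies in a reach.

Second, *a founder has a path to every species in its band*. Any other species of the band lies in the reach of a lower cannibal of the same band, which eats it. The claim follows by induction on the niche value.

It remains to find which species of a band have a path back to the founder, and how wide the bands are. Until further notice we assume $\mu/\Lambda\to\alpha\in(0,\infty)$, so that $\Lambda\sim\frac12\ln S$ and $\mu$ is of order $\ln S$. Constants may depend on $\alpha$. We set

$$c=\frac1{8\max(1,\alpha)},\qquad \tau=\frac1{\ln^2S},\qquad M=\lceil\ln^3S\rceil,\qquad \Delta=2Mh .$$

Paths back are plentiful. We claim that whp *a noncannibal $j$ has a path to a species $f$ whenever $n_f\ge c$, $n_j\sigma_j\ge n_f+\Delta$ and $x_j\ge\tau C$*.

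To see this, note that for $t\in[c,1]$ and large $S$,

$$P(\sigma\le t\le\rho,\ x\le h)\ge\tfrac12\mathbb E[x;\,x\le h]\ge C/2. \tag{12}$$

Fix the parameters of $f$ and $j$, and split the other species into two groups of at least $S/3$ each. In $(n_f,n_f+\Delta)$ place $M$ open cells of length $h$, separated by distances $h$. By Eq. (12), a given cell contains no predator of $f$ from the first group with probability at most $e^{-ShC/6}=S^{-2\mu}$.

Choose one such predator in each cell. A species with $x\le h$ eats at most one of them, so the probabilities in Eq. (12) add. A species of the second group therefore lies in $J_j$ and eats one of them with probability at least $(c\tau C)(MC/2)$. No species does so with probability at most $S^{-c\mu/6}$. Since $\mu\to\infty$, a union bound over the cells and the pairs $(f,j)$ proves the claim.

We can now count the members of a strong component. For an interval $[a,a']\subset(0,1]$ of width $w=a'-a$, define

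$$\Phi(a,a')=\int_a^{a'}\Big(1-\frac an\Big)dn,\qquad \frac{w^2}{2}\le\Phi\le\frac12\ln^2\frac{a'}a. \tag{13}$$

Let $U$ be the number of species with $n\in[a,a']$ and $n\rho\ge a$. Let $L$ be the number of noncannibals with $n\le a'$, $n\sigma\ge a+\Delta$ and $x\ge\tau C$. If $[a,a']$ is a band, every species on one of its loops has a prey in the band, and so is counted by $U$. If also $a\ge c$, the second geometric fact and the claim show that every species counted by $L$ is in the founder's strong component.

For a fixed interval both counts are binomial. From Eq. (1), for $t\le1$ we have $P(\rho\ge t)\le1-t+4C$, and $P(\sigma\ge t,\ \rho\le1\mid x)\ge(1-h-t)_+$ when $x\le h$. Also $P(\tau C\le x\le h)=1-O(\tau)$. Integrating over $n$ gives

$$\mathbb EU\le S(\Phi+4Cw),\qquad \mathbb EL\ge S\,[1-O(\tau)]\,[\Phi-O(\Delta w)], \tag{14}$$

the second bound holding for $a\ge c$.

Suppose $a\ge c$ and $w\ge w_0=C\ln^6S$. Then both means are $S\Phi[1+O(\tau)]$, and $\tau^2S\Phi\ge\frac12\mu\ln^8S$. Chernoff's inequality therefore controls simultaneously all such intervals whose endpoints are multiples of $1/S$. The counts are monotone in the interval, and rounding the endpoints changes $S\Phi$ by $O(1)$. Hence whp, for every band with $a\ge c$ and $w\ge w_0$,

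$$L\le\text{size of the founder's component}\le U,\qquad L,\,U=S\,\Phi(a,a')\,[1+O(\tau)]. \tag{15}$$

By monotonicity, narrower bands with $a\ge c$ contain only components of size $O(Sw_0^2)$, which is a power of $\ln S$.

We next determine the bands, which depend only on the cannibals. The number of cannibals is binomial, so they may be replaced by a Poisson process at a cost $\eta\to0$ in total variation [9]. We also discard those with $x>h$, of which whp there are none. This changes $S\eta$ and $S\kappa$ by at most $S^{-2}$, and makes every reach shorter than $h$.

A species crosses $y\le1$ with probability $P(y/\rho\le n<y)=\kappa y$. Thus $y$ is uncrossed with probability $e^{-S\kappa y}$. By the Mecke formula [12], the mean density of founders is

$$\nu(y)=S\eta\,e^{-S\kappa y}=[1+o(1)]\,\mu\,e^{\Lambda-\mu y}, \tag{16}$$

uniformly on $[0,1]$. We write $\nu(I)$ for its integral over a set $I$.

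Bands that start below $c$ are negligible. Consider the levels $y_i=(1+h)^{-i}$ in $[S^{-2},2c]$; whp no species lies below $S^{-2}$. These levels are uncrossed independently, each with probability at least $e^{-2c\mu-o(1)}$. So whp every run of $R=\lceil e^{2c\mu}\ln^2S\rceil$ of them contains an uncrossed one.

A band with $a<c$ then has $\ln(a'/a)\le\epsilon_1=(R+1)h\to0$, and lies in one of the intervals $[y_i,y_ie^{2\epsilon_1}]$. By Eqs. (13) and (14) and Chernoff's inequality, its components have size $O(S\epsilon_1^2)=e^{4c\mu}(\ln S)^{O(1)}$. By our choice of $c$, this is negligible in each of (i)–(iii).

Above $c$, the founders behave like a Poisson process. Let $I\subset[c,1]$ be a union of disjoint intervals, each of length at least $h\ln S$. We show that, uniformly in $I$,

$$e^{-[1+o(1)]\nu(I)}\le P(I\text{ is covered by bands})\le P(I\text{ has no founder})\le e^{-[1-o(1)]\nu(I)}. \tag{17}$$

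The middle inequality holds because the levels just below a founder are uncovered. For the other two, cut $I$ into blocks $B$ with lengths between $h\ln S$ and $2h\ln S$. On a block, $\nu$ is constant up to a factor $1+o(1)$, and $\nu(B)=O(e^{-c\mu}\ln^3S)\to0$.

A block fails to be covered only if it contains a founder or its top is uncrossed. This has probability at most $[1+o(1)]\nu(B)$, because $S\eta|B|\to\infty$. Being covered is an increasing event, so the Harris inequality [12] gives the lower bound in Eq. (17).

For the upper bound we need to know that founders do not cluster. Put $\omega=1-1/\rho$. For $y<y'$, put $d=1-y/y'$ and $H(d)=\mathbb E\min(d,\omega_+)$. A species crosses $y$ or $y'$ with probability $\kappa y+y'H(d)$, and a cannibal at $y$ fails to cross $y'$ exactly when $\omega<d$. The density of pairs of founders is therefore

$$\nu(y)\;S\,P(0<\omega<d)\,e^{-Sy'H(d)}. \tag{18}$$

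Since $\rho\le3/2$ has density at most 2, we have $P(0<\omega<d)\le3d$. It follows that $H(d)\ge\eta d/2$ for $d\le\eta/3$, and $H(d)\ge\eta^2/6$ for larger $d$. Within a block $dy'\le2\,dd$, so the integral of Eq. (18) over $y'\in B$ is at most

$$\nu(y)\Big[\frac{24}{c^2S\eta^2}+2S\eta h\ln S\;e^{-cS\eta^2/6}\Big]=o(\nu(y)).$$

Now remove from each block its lowest piece of length $h$. By the Bonferroni inequality, what remains contains a founder with probability at least $[1-o(1)]\nu(B)$. These events depend on cannibals in different blocks, so they are independent. This proves Eq. (17).

We add one remark. Whp every interval of length $h$ in $[0,1]$ contains a cannibal, since $S\eta h\gg\ln S$. Each band therefore ends within $h$ of the next founder, or of 1.

Statements (i)–(iii) now follow from Eqs. (15)–(17). Below the transition, put $D=\Lambda-\mu$, which is of order $\ln S$. Put also

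$$w_*=D/\nu(1)\sim DCe^\mu/\mu\gg w_0,$$

and fix $\epsilon>0$. On $[c,1]$ we have $\nu(y)\ge\nu(1)/y$ for large $S$. An interval of logarithmic length $(1+\epsilon)w_*$ is thus free of founders with probability at most $e^{-[1+\epsilon-o(1)]D}$. A grid of logarithmic spacing $\epsilon w_*$ contains only $O(e^D)$ such intervals. So whp every band with $a\ge c$ has $\ln(a'/a)\le(1+2\epsilon)w_*$.

Conversely, $\nu\sim\nu(1)$ on $[1-\mu^{-2},1]$. This range contains $e^{D-o(D)}$ intervals of length $(1-\epsilon)w_*$ separated by distances $h$. They are covered independently, each with probability at least $e^{-[1-\epsilon+o(1)]D}$, so whp one of them is covered. Equations (13) and (15) now give $N\sim Sw_*^2/2$, which is Eq. (9).

At and above the transition, use the coordinate $t=\mu y-\Lambda$, in which the founders have density $[1+o(1)]e^{-t}$. By Eq. (17), the probability that some founder-free interval of $t$-length $2s$ lies between the level $y=c$ and $t=T$ is at most

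$$\sum_{i\ge0}\exp\big(-\tfrac12 s\,e^{is-T}\big). \tag{19}$$

This sum tends to zero as $T\to-\infty$ at fixed $s$, and as $s\to\infty$ at fixed $T$.

In case (ii), Eqs. (16) and (17) and Kallenberg's criterion [13] show that the founders converge to the Poisson process of intensity $e^{-t}dt$ on $(-\infty,\theta]$. By Eqs. (19) and (13), the bands at very negative $t$ have $\mu^2\Phi$ as small as we please, with probability as close to one as we please. Bands at bounded $t$ have $a\to1$, and hence $\Phi\sim w^2/2$. Equation (15) then gives Eq. (10).

In case (iii), Eq. (17) shows that the highest founder is at $a=(\Lambda+\xi_S)/\mu$, with $P(\xi_S\le t)\to\exp(-e^{-t})$. The level 1 is crossed whp, so the band of this founder is $[a,1]$, and $\Phi(a,1)=G(a)$. Since $G'(a)=\ln a\to-\ln\alpha$ in probability and $\tau=o(1/\mu)$, Eq. (15) gives the limit in Eq. (11) for the founder's component.

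Any other component in this band has at most $U-L=O(\tau S)=O(S/\mu^2)$ members. By Eq. (19), the other bands above $c$ have widths $O(1/\mu)$ in probability, so their components also have size $O(S/\mu^2)$. This completes the proof of (iii).

To obtain Eq. (8) it is enough to treat subsequences along which $\mu/\Lambda\to\alpha\in[0,\infty]$. The cases $0<\alpha<1$ and $1<\alpha<\infty$ are done. If $\alpha=1$, every fixed interval in $[c,1)$ contains a founder whp, by Eq. (17). If $\alpha=0$, then $C\le S^{-1/3}$ for large $S$ and $he^{S\kappa}\to0$. Testing levels a distance $h$ apart, as above, shows that every fixed interval contains an uncrossed level whp. In both cases all bands have width $o(1)$, so $N=o(S)$.

There remains $\alpha=\infty$, which includes fixed connectance. Fix a small $\epsilon>0$ and cut $[\epsilon,1]$ into cells with lengths between $\epsilon^2C/20$ and $\epsilon^2C/10$. Because $P(x\ge C)\ge1/2$, a species has $\sigma\le1-C/4$ and $\rho\ge1+C/4$ with probability at least $C/8$. Such a species eats everything in its own cell and in the adjacent ones. Some cell lacks such a species with probability $O(\epsilon^{-2}e^{\Lambda-\epsilon^2\mu/160})\to0$.

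These species thus form a strongly connected chain that eats every species in $[\epsilon,1]$. A species with $n\sigma\ge\epsilon$ and $x\ge\epsilon C$ eats a whole cell, and so belongs to the same component. These two conditions fail with probability at most $4\sqrt\epsilon$. Hence $N/S\to1$, which completes the proof of Eq. (8).

Statements (i)–(iii) are unaffected by the two clean-up steps of the model. Isolated species lie on no loop. Merging identical species cannot join or enlarge strong components, because every loop of the merged web lifts to the original web. It remains to check that merging removes few of the species counted by $L$.

Whp every interval of length $\delta=3\ln S/S$ in $[0,1]$ contains a species. Two counted species with the same prey must then have both ends of their segments within $\delta$ of each other. Condition on the cannibals, which fixes the band with the largest $\Phi$ and leaves the noncannibals independent. Since $x$ has density at most $b$, a counted species has such a partner with probability $O(S\delta^2/C)=S^{-1/2+o(1)}$. By Markov's inequality, merging removes a fraction $o(\tau)$ of the counted species, so Eq. (15) still holds for that band.

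Three conclusions follow. First, the solution of Ref. [3] has two different ranges of validity. The degree laws (3) and (5) hold whenever $C$ is small, but the feeding hierarchy from which they were derived holds only for $C\ll S^{-2/3}$.

Second, degree distributions do not detect the transition. The generalized cascade model has the same degree laws [4] and no loops at all, whereas the niche model with $\sqrt{\ln S/S}\ll C\ll1$ places almost all species in one strong component.

Third, the transition is continuous, with $G\simeq\frac12(1-\Lambda/\mu)^2$ near the threshold. The fluctuations above it are of order $S/\ln S$ and are not Gaussian, because the size of the giant component is set by a single event, the highest gap in the covering.

The values quoted in Ref. [3] for the best empirical webs, $S=50$–$100$ and $C=0.1$–$0.3$, give $\mu/\Lambda$ between about 0.2 and 7.5, on both sides of the threshold. Equations (6)–(11) are asymptotic, however, and we have not tested their accuracy at such sizes against simulations or data.

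---

[1] A.-M. Neutel, J. A. P. Heesterbeek and P. C. de Ruiter, Science **296**, 1120 (2002).

[2] R. J. Williams and N. D. Martinez, Nature **404**, 180 (2000).

[3] J. Camacho, R. Guimerà and L. A. N. Amaral, Phys. Rev. E **65**, 030901(R) (2002); arXiv:cond-mat/0102127.

[4] J. Camacho, R. Guimerà, D. B. Stouffer and L. A. N. Amaral, arXiv:q-bio/0401023; D. B. Stouffer, J. Camacho, R. Guimerà, C. A. Ng and L. A. N. Amaral, Ecology **86**, 1301 (2005).

[5] J. Camacho, D. B. Stouffer and L. A. N. Amaral, J. Theor. Biol. **246**, 260 (2007).

[6] V. Domínguez-García, S. Pigolotti and M. A. Muñoz, Sci. Rep. **4**, 7497 (2014); N. Rodgers, P. Tiňo and S. Johnson, Proc. Natl. Acad. Sci. USA **120**, e2215752120 (2023). The latter estimates the onset of strong connectivity from the percolation of backward links.

[7] R. M. Karp, Random Struct. Algorithms **1**, 73 (1990); T. Łuczak, J. Graph Theory **14**, 217 (1990).

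[8] L. Flatto, Israel J. Math. **15**, 167 (1973); P. Hall, Z. Wahrsch. Verw. Gebiete **70**, 237 (1985); S. Janson, Acta Math. **156**, 83 (1986).

[9] A. D. Barbour and P. Hall, Math. Proc. Cambridge Philos. Soc. **95**, 473 (1984). The binomial law with parameters $S,p$ is within total variation distance $p$ of the Poisson law of mean $Sp$.

[10] Equation (4) gives $v(y)\le2C(1-y)+O(C^2)-\mathbb E\int_y^1\ln_+(x/t)\,dt$. For $y<C\Lambda/2$ and small $C$, the last expectation is at least $\frac18C\Lambda\,P(x\ge C\Lambda)\sim\frac18C^{3/2}\Lambda$, which exceeds $C^2\Lambda$. Hence $\max v\le2C[1-C\Lambda/2+O(C)]$. As $S\to\infty$ at fixed $C$, the ratio $m/S$ tends in law to $v(n)$ in the model, but to a uniform variable on $[0,2C]$ under $\hat p_{\rm pred}$. The distance is therefore asymptotically at least $C\Lambda/2-O(C)$.

[11] R. Arratia, L. Goldstein and L. Gordon, Ann. Probab. **17**, 9 (1989). Suppose each indicator $I_i$ is independent of the family of those outside a neighborhood $B_i\ni i$. Then the distance of $\sum I_i$ from the Poisson law with the same mean is at most a constant times $\sum_i\sum_{j\in B_i}\mathbb EI_i\,\mathbb EI_j+\sum_i\sum_{j\in B_i\setminus\{i\}}\mathbb E(I_iI_j)$.

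[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017). The Mecke formula computes the mean of a sum over points, or pairs of points, by inserting them into the process and integrating against the intensity. The Harris inequality states that increasing events of a Poisson process are positively correlated.

[13] O. Kallenberg, *Random Measures* (Academic Press, 1976). Point processes on an interval converge to a simple point process with diffuse mean if the mean counts of bounded intervals, and the probabilities that finite unions of such intervals are empty, converge to those of the limit.
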